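# Higher Level Densities of Low Lying Zeros in the Weight Aspect

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Iwaniec, Luo and Sarnak [ILS1] determined, under GRH, the 1-level density of the low lying zeros for several families of $GL_2$ and $GL_3$ L-functions. Their test functions have Fourier support beyond $[-1,1]$, where Kloosterman sums contribute to the main term. For their three families of large weight we extend this result to all $n$-level densities. The total support is the largest one known for $n=1$, and fewer Riemann Hypotheses are needed.

Let $H_k$ be the set of normalized Hecke eigenforms of even weight $k$ for $SL_2(\mathbf Z)$. The families consist of the forms $F=\mathrm{sym}^d f$, $f\in H_k$, listed below with their symmetry types $G$ and some constants.

| family | weights | $d$ | $G$ | $\eta$ | $\kappa$ | $v=1+1/d$ |
|---|---|---|---|---|---|---|
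| $\mathcal F^+$ | $k\equiv0\ (4)$ | 1 | $SO(\text{even})$ | $1$ | 0 | $2$ |
| $\mathcal F^-$ | $k\equiv2\ (4)$ | 1 | $SO(\text{odd})$ | $-1$ | 1 | $2$ |
| $\mathcal F_{\mathrm{sym}^2}$ | $k\equiv0\ (2)$ | 2 | $Sp$ | $-1$ | 0 | $3/2$ |

Write $\mathcal F(K)$ for the members with $k\le K$, and $\frac12+i\gamma_F$ for the nontrivial zeros of $L(s,F)$. A test function is a real even Schwartz function $\phi$ for which $\hat\phi(u)=\int\phi(x)e(-ux)dx$ has compact support. Put
$$D(F,\phi)=\sum_{\gamma_F}\phi\Big(\frac{\gamma_F\log k^2}{2\pi}\Big).$$
The Katz–Sarnak model [KS] for the scaled positive zeros is the determinantal process $x_1<x_2<\cdots$ on $(0,\infty)$ with kernel
$$\mathsf K_\eta(x,y)=\frac{\sin\pi(x-y)}{\pi(x-y)}+\eta\,\frac{\sin\pi(x+y)}{\pi(x+y)}.$$
Its joint moments are
$$M_G(\phi_1,\dots,\phi_n)=\mathbf E\prod_{i=1}^n\Big(\kappa\phi_i(0)+2\sum_j\phi_i(x_j)\Big).$$

Suppose that $\hat\phi_i$ is supported in $[-\sigma_i,\sigma_i]$. We call $\phi_1,\dots,\phi_n$ *admissible* if
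$$\sigma:=\sigma_1+\dots+\sigma_n<v .$$
We call them *balanced* if the indices can be divided into two sets, on each of which $\sum\sigma_i<v/2$.

**Theorem 1**: *Assume the Riemann Hypothesis for Dirichlet L-functions. Let $\mathcal F$ be one of the three families and let $\phi_1,\dots,\phi_n$ be admissible. Suppose that either*

*(a) the Riemann Hypothesis holds for $L(s,F)$, $F\in\mathcal F$, or*

*(b) $\phi_1,\dots,\phi_n$ are balanced.*

*Then*
$$\lim_{K\to\infty}\frac1{\#\mathcal F(K)}\sum_{F\in\mathcal F(K)}\prod_{i=1}^nD(F,\phi_i)=M_G(\phi_1,\dots,\phi_n).$$

**Remarks**:

(A). Case (a) with $n=1$ contains the three weight aspect limits in Theorem 1 of [ILS1]. The symmetric square range there is $4/3$, which the published version [ILS2] raised to $3/2$. For $\mathcal F^\pm$ we do not assume the Riemann Hypothesis for $L(s,\mathrm{sym}^2f)$.

(B). Case (b) assumes nothing about the zeros of cusp form L-functions. It covers every even moment of $D(F,\phi)$ in the full range $\mathrm{support}(\hat\phi)\subset(-v/n,v/n)$, and every odd moment with $n+1$ in place of $n$. A proof of the Riemann Hypothesis for Dirichlet L-functions was announced in November 2026 (see [Al] and the introduction of [CD]). Granting it, case (b) and Theorem 3 below are unconditional. We keep it as a stated hypothesis.

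(C). For $\sigma<1$ the moments are Gaussian (compare Hughes–Rudnick [HR]), and beyond this range they are in general not. For $GL_2$ in the level aspect, non-Gaussian terms were found by Hughes–Miller [HM], and support $2/n$ was reached by Cohen et al. [Co]. For quadratic Dirichlet L-functions see Entin, Roditty-Gershon and Rudnick [ERR]. For symmetric powers, Ricotta–Royer [RR] treated higher statistics in the level aspect within the Gaussian range. We know of no earlier result beyond that range for symmetric squares with $n\ge2$. Larger supports are known for $GL_2$ after a further average over the level [BCL], [CLM].

(D). We have not been able to enlarge $v$ itself, even for $n=1$, or to remove both (a) and (b). The Density Conjecture for unrestricted support remains open.

In case (a), write the scaled ordinates $\gamma_F(\log k^2)/2\pi$ as $\kappa$ copies of $0$ together with pairs $\pm x_j(F)$, where $0\le x_1(F)\le x_2(F)\le\cdots$.

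**Corollary 2**: *Under the hypotheses of Theorem 1(a),*
$$\lim_{K\to\infty}\frac1{\#\mathcal F(K)}\sum_{F\in\mathcal F(K)}\ \sum_{\substack{j_1,\dots,j_n\\ \text{distinct}}}\prod_i\phi_i(x_{j_i}(F))=\int_{(0,\infty)^n}\prod_i\phi_i(x_i)\,\det\big(\mathsf K_\eta(x_i,x_j)\big)\,dx .$$

With harmonic weights neither (a) nor (b) is needed. Put $R=\log K^2$, and let $D_K(F,\phi)$ be $D(F,\phi)$ with $R$ in place of $\log k^2$. For real $h\in C_0^\infty(0,\infty)$ define
$$A[X]=\frac2K\sum_{k\equiv0(2)}\theta_k\,h\Big(\frac{k-1}K\Big)\frac{2\pi^2}{k-1}\sum_{f\in H_k}\frac{X_f}{L(1,\mathrm{sym}^2f)},$$
where $\theta_k=1+\eta i^k$ if $d=1$, and $\theta_k=1$ if $d=2$. Write $\lambda(m)=\lambda_f(m^d)$, where $\lambda_f$ denotes the normalized Hecke eigenvalues.

**Theorem 3**: *Assume the Riemann Hypothesis for Dirichlet L-functions, and let $\phi_1,\dots,\phi_n$ be admissible ($n\ge0$). There is $\delta_0>0$, depending only on $\sigma$ and $v$, such that for $1\le b\le K^{\delta_0}$*
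$$A\Big[\lambda(b)\prod_{i=1}^nD_K(F,\phi_i)\Big]=\hat h(0)\,\delta(b,1)\,M_G(\phi_1,\dots,\phi_n)+O\Big(\frac{\log R}{b^{1/4}R}+K^{-\delta_0}\Big).$$

One mechanism governs all three families. When the Kloosterman sums are expanded in Dirichlet characters, the principal characters contribute to $A[\lambda(m)]$ essentially
$$\frac{\eta\,\hat h(0)}{2\sqrt m}\sum_{r\mid m,\ r^2K^2<m}\mu(r).\tag{1}$$
For $m$ prime this is the non-diagonal term of [ILS1]. For $m=p_1\cdots p_n$, the choice of $r$ attaches a sign to each $\log p_i$. The same signs occur in the first correction term of a determinant identity of Basor and Ehrhardt, so the two sides can be compared term by term.

## 2 Large weight

In this section we assume the Riemann Hypothesis for Dirichlet L-functions only. Fix $\sigma'=(\sigma+v)/2$. All estimates are uniform when $h$ and the $\phi_i$ range over bounded sets of $C_0^\infty(0,\infty)$ and of the Schwartz space, with the $\sigma_i$ fixed.

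### 2.1 Preliminaries

Define $T_c$ and $W$ by
$$T_c(m)=S(m,1;c),\qquad W(y)=\frac{2\pi\eta}y\,h\Big(\frac{4\pi}y\Big)\qquad(d=1),$$
$$T_c(m)=\frac{S(m^2,1;c)}{\sqrt c}\,e\Big(\frac{2m}c\Big),\qquad W(y)=(1+i)\int_0^\infty h(u)e^{iu^2y/8\pi}du\qquad(d=2).$$
In both cases $W$ is smooth on $[0,\infty)$ and rapidly decreasing, with all its derivatives. Weil's bound gives
$$|T_c(m)|\le\tau(c)c^{v-3/2}.\tag{2}$$

**Proposition 1**. *For $m\le K^{2\sigma'}$,*
$$A[\lambda(m)]=\hat h(0)\delta(m,1)+\frac1{\sqrt m}\,\Re\sum_{c\ge1}T_c(m)\,W\Big(c\Big(\frac{K^2}m\Big)^{d/2}\Big)+O\big(m^{d/2}K^{-3-d}\big).$$

**Proof.** The Petersson formula reads
$$\frac{2\pi^2}{k-1}\sum_{f\in H_k}\frac{\lambda_f(m^d)}{L(1,\mathrm{sym}^2f)}=\delta(m,1)+2\pi i^k\sum_c\frac{S(m^d,1;c)}cJ_{k-1}(x),\qquad x=\frac{4\pi m^{d/2}}c .$$
We sum over even $k$ by means of the following formulas ([ILS2, Corollary 8.2], [Iw, Lemma 5.8]):
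$$\sum_kh\Big(\frac{k-1}K\Big)J_{k-1}(x)=\frac12h\Big(\frac xK\Big)+O\Big(\frac x{K^3}\Big),\tag{3}$$
$$\sum_ki^kh\Big(\frac{k-1}K\Big)J_{k-1}(x)=\frac K{\sqrt{2\pi x}}\,\Re\Big(e^{i(x+\pi/4)}\int_0^\infty h(u)e^{iu^2K^2/2x}du\Big)+O\Big(\frac x{K^4}\Big).\tag{4}$$
For $d=2$ the result follows from (4) and Weil's bound. For $d=1$ the part $\eta i^k$ of $\theta_k$ gives the stated sum, by (3). The other part is absorbed by the error term, since in (4) we have $K^2/x\gg cK^{2-\sigma'}$. The diagonal term is evaluated by Poisson summation in $k$. □

The explicit formula ([RS]) gives, with no hypothesis on the zeros,
$$D_K(F,\phi_i)=g_i\Big(\frac{k-1}K\Big)+Y_i,\qquad Y_i=-\frac2R\sum_p\sum_{\nu\ge1}\frac{a_F(p^\nu)\log p}{p^{\nu/2}}\,\hat\phi_i\Big(\frac{\nu\log p}R\Big).\tag{5}$$
Here $a_F(p^\nu)$ is the sum of the $\nu$-th powers of the Satake parameters. It is real, and $|a_F(p^\nu)|\le3$ by Deligne's bound. The smooth real function $g_i$ comes from the gamma factors. By Stirling's formula, $g_i-\hat\phi_i(0)$ and each of its derivatives are $O(1/R)$ on the support of $h$. In particular $D_K(F,\phi_i)$ is real, and
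$$D_K(F,\phi_i)\ll K^{\sigma_i}.\tag{6}$$

We have $a_F(p)=\lambda(p)$. For positive integers $\nu_1,\dots,\nu_l$ with sum $\nu$, the Hecke relations give
$$\lambda(p^j)\,a_F(p^{\nu_1})\cdots a_F(p^{\nu_l})=\sum_{t\ge0,\ |t-j|\le\nu}\beta_t\,\lambda(p^t),\qquad|\beta_t|\le3^l.\tag{7}$$
The $\beta_t$ do not depend on $f$ or $p$. The bound holds because the $\lambda(p^t)$ are orthonormal for the Sato–Tate measure. For $j=0$, the constant term $\beta_0$ of $a_F(p)^2$ is $1$, and that of $a_F(p^2)$ is $(-1)^d$.

### 2.2 The principal characters

Put
$$\bar T_c(m)=\frac1{\varphi(c)}\sum_{\substack{x\bmod c\\(x,c)=1}}T_c(mx),\qquad \mathcal M(m)=\Re\sum_c\bar T_c(m)\,W\Big(c\Big(\frac{K^2}m\Big)^{d/2}\Big).$$
The next result is the precise form of (1).

**Proposition 2**. *Let $y_r=r^2K^2/m$ and $\xi(y)=\min(y,1/y)^{1/16}$. Then*
$$\mathcal M(m)=\frac\eta2\hat h(0)\prod_{p\mid m}(1-p^{-1/d})\sum_{r\mid m,\ y_r<1}\mu(r)+O\Big(\tau(m)\sum_{r\mid m}\xi(y_r)\Big).$$

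**Proof.** Let $\rho_c$ denote the Ramanujan sum. For $d=1$ we have $\bar T_c(m)=\mu(c)\rho_c(m)/\varphi(c)$.

For $d=2$ and $(c_1,c_2)=1$ we have $T_{c_1c_2}(m)=T_{c_1}(m\bar c_2)T_{c_2}(m\bar c_1)$. So $\bar T_c(m)$ is multiplicative in $c$, and we may take $c=p^j$ (compare [ILS1, (87)–(89)]).

If $p\mid m$, then $S(m^2x^2,1;c)$ is $-1$ for $j=1$ and $0$ for $j\ge2$. If $p\nmid m$, then
$$S(m^2x^2,1;c)\,e(2mx/c)=\sum_{(y,c)=1}e\big(mx(y+1)^2\bar y/c\big).$$
Summing over $x$ gives $\sum_{(y,c)=1}\rho_c((y+1)^2)$. Since $\rho_c(z)=p^j1_{p^j\mid z}-p^{j-1}1_{p^{j-1}\mid z}$, this equals $1$ for $j=1$, $\varphi(c)\sqrt c$ for even $j$, and $0$ for odd $j\ge3$.

Comparing Euler factors, we find in both cases
$$\sum_c\frac{\bar T_c(m)}{c^s}=Z(s)\,E_m(s)\prod_{p\mid m}(1-p^{-ds}).\tag{8}$$
Here $Z(s)=\zeta(1+s)$ if $d=1$, $Z(s)=\zeta(2s)$ if $d=2$, and
$$E_m(s)=\sum_l\frac{e_m(l)}{l^s}=\prod_{p\mid m}\big(1-p^{-s-1/d}\big)\prod_{p\nmid m}\Big(1+\frac{p^{-s-1/d}(1-p^{-ds})}{p-1}\Big).$$
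It follows that
$$\sum_le_m(l)=\prod_{p\mid m}(1-p^{-1/d}),\qquad\sum_l|e_m(l)|\,l^{1/8}\ll\tau(m).\tag{9}$$

By (8),
$$\mathcal M(m)=\sum_{r\mid m}\mu(r)\sum_le_m(l)\,\mathcal W\big(l\,y_r^{d/2}\big),\tag{10}$$
where $\mathcal W(y)=\sum_{j\ge1}j^{-1}W(jy)$ if $d=1$, and $\mathcal W(y)=\Re\sum_{j\ge1}W(j^2y)$ if $d=2$. Clearly $\mathcal W(y)\ll1/y$ for $y\ge1$. We claim that
$$\mathcal W(y)=\frac\eta2\hat h(0)+O(y)\qquad(0<y\le1).$$
For $d=1$, $\mathcal W(y)$ is a Riemann sum for $\int_0^\infty W(u)\,du/u=\frac\eta2\hat h(0)$. For $d=2$, Poisson summation gives
$$W(0)+2\sum_{j\ge1}W(j^2y)=y^{-1/2}\int_{-\infty}^\infty W(x^2)dx+O(y).$$
By Fresnel's integral, the last integral is a real multiple of $(1+i)e^{i\pi/4}$, so it is purely imaginary. Since $\Re W(0)=\hat h(0)$ and $\eta=-1$, the claim follows.

Hence for all $l\ge1$ and $y>0$,
$$\mathcal W(ly)=\frac\eta2\hat h(0)\,1_{y<1}+O\big(l^{1/8}\min(y,1/y)^{1/8}\big).$$
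Insert this into (10) and use (9). □

### 2.3 Sums over distinct primes

Put $\Omega(\emptyset)=1$. For nonempty $I\subset\{1,\dots,n\}$ put
$$\Omega(I)=\frac\eta2(-2)^{|I|}\int_{\substack{u\in\mathbf R^I\\ \sum u_i>1}}\ \prod_{i\in I}\mathrm{sgn}(u_i)\hat\phi_i(u_i)\,du .\tag{11}$$
Let
$$w_i(p)=-\frac{2\log p}R\hat\phi_i\Big(\frac{\log p}R\Big),\qquad P_i=K^{2\sigma_i},\qquad P=\prod_{i\in I}P_i .$$

**Proposition 3**. *Let $a,q$ be positive integers with $aP\le K^{2\sigma'}$ and $q\le K^5$, such that every prime factor of $a$ divides $q$. Let $\sum^\sharp$ run over distinct primes $p_i$ ($i\in I$) not dividing $q$, and write $m=a\prod_{i\in I}p_i$. Then, for some $\delta_1>0$ depending only on $\sigma'$ and $v$,*
$$\Sigma:={\sum}^\sharp\ \prod_{i\in I}\frac{w_i(p_i)}{\sqrt{p_i}}\,A[\lambda(m)]=\hat h(0)\,\delta(a,1)\,\Omega(I)+O\Big(\frac{\log R}{a^{1/3}R}+K^{-\delta_1}\Big).$$

**Proof.** Apply Proposition 1. Its diagonal term occurs only if $I=\emptyset$ and $a=1$, and then it gives the main term. Its error term contributes
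$$\ll a^{d/2}P^{(d+1)/2}K^{-3-d}\le K^{(d+1)\sigma'-3-d},$$
which is a negative power of $K$.

For a given modulus $c$ write $m=m'm''$, where $m''$ is the product of those $p_i$ which do not divide $c$. Expand the function $x\mapsto T_c(m'x)$ on $(\mathbf Z/c\mathbf Z)^*$ in characters and set $x=m''$. This gives
$$T_c(m)=\bar T_c(m)+\sum_{\chi\ne\chi_0}t(\chi,m')\chi(m''),\qquad\sum_\chi|t(\chi,m')|\le\tau(c)c^{v-1}.\tag{12}$$
The bound follows from (2) by Cauchy's inequality and Parseval's identity.

*The non-principal characters.* The Mellin transform $\widetilde W(s)$ decreases rapidly on the line $\Re s=v+\epsilon$. With $z=(ds-1)/2$ we have
$$\frac1{\sqrt m}W\Big(c\Big(\frac{K^2}m\Big)^{d/2}\Big)=\frac1{2\pi i}\int_{(v+\epsilon)}\widetilde W(s)\,c^{-s}K^{-ds}m^z\,ds,\qquad\Re z=\frac d2(1+\epsilon).$$
For $\chi\ne\chi_0$ the Riemann Hypothesis gives $\sum_{p\le x}\chi(p)\log p\ll x^{1/2}\log^2(cx)$. By partial summation,
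$$\sum_{p\nmid q}\chi(p)w_i(p)p^{z-1/2}\ll|s|P_i^{\Re z}\log^2(cK).\tag{13}$$
A sum over $p_i\mid c$, taken with absolute values, satisfies the same bound trivially.

We fix the primes dividing $c$, and remove the condition that the others be distinct by inclusion–exclusion. A set of two or more coinciding primes carries a factor $p^{-1}$ or smaller, so its sum is trivially bounded by the product of the corresponding right sides of (13). By (12), the non-principal characters therefore contribute
$$\ll K^{-dv+O(\epsilon)}(aP)^{d/2}\sum_c\frac{\tau(c)\log^{2n}(cK)}{c^{1+\epsilon}}\ll K^{d(\sigma'-v)+O(\epsilon)}.$$

*The principal characters.* These contribute
$$\Sigma_0=a^{-1/2}{\sum}^\sharp\ \prod_{i\in I}\frac{w_i(p_i)}{p_i}\,\mathcal M(m).$$
Suppose first that $I=\emptyset$. If $a\le K$, then every $y_r$ is at least $K$, and Proposition 2 gives $\Sigma_0\ll K^{-1/16}$. If $a>K$, then $\Sigma_0\ll\tau(a)^2a^{-1/2}\ll K^{-1/16}$.

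Now let $I\ne\emptyset$, and insert Proposition 2. A divisor of $m$ has the form $r=r_0\prod_{i\in I'}p_i$ with $r_0\mid a$ and $I'\subset I$. Put $u_i=-(\log p_i)/R$ for $i\in I'$, and $u_i=(\log p_i)/R$ otherwise. Then
$$\mu(r)=\mu(r_0)\prod_{i\in I}\mathrm{sgn}(u_i),\qquad y_r<1\iff\sum_{i\in I}u_i>1+\frac{\log(r_0^2/a)}R .$$

The following steps each cost $O(\tau(a)^2a^{-1/2}R^{-1}\log R)$.

1. We discard the error term of Proposition 2. To do so, sum over one prime first and use $\sum_pp^{-1}(\log p)\,\xi(yp^{\pm1})\ll1$, which holds uniformly in $y>0$.
2. We replace each factor $1-p_i^{-1/d}$ by $1$.
3. We drop the conditions $\sharp$, using $\sum_{p\mid q}p^{-1}\log p\ll\log R$.
4. We replace the sums over primes by integrals, one at a time, using $\sum_{p\le x}p^{-1}\log p=\log x+O(1)$. The summand has bounded variation in each $u_i$.

What remains is
$$\hat h(0)\,a^{-1/2}\prod_{p\mid a}(1-p^{-1/d})\sum_{r_0\mid a}\mu(r_0)\,\Omega_{r_0},$$
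where $\Omega_{r_0}$ is (11) with the threshold $1$ replaced by $1+R^{-1}\log(r_0^2/a)$. We have $\Omega_{r_0}=\Omega(I)+O(R^{-1}\log a)$ and $\sum_{r_0\mid a}\mu(r_0)=\delta(a,1)$. This completes the proof. □

### 2.4 Proof of Theorem 3

Take $\delta_0=\min(\delta_1,v-\sigma,1)$. For $J\subset\{1,\dots,n\}$ we expand $A[\lambda(b)\prod_{i\in J}Y_i]$ by (5). Group the indices into blocks according to their prime, so that different blocks have different primes. The *degree* $\nu$ of a block is the sum of its exponents $\nu_i$.

Call a block *simple* if it has degree $1$ and its prime does not divide $b$. Let $I$ be the union of the simple blocks. Fix the primes and exponents of the other blocks, and linearize their product with $\lambda(b)$ by (7). Each resulting term is a multiple of some $\lambda(a)$, with $aP\le bK^{2\sigma}\le K^{2\sigma'}$.

The remaining sum over the simple blocks is the sum $\Sigma$ of Proposition 3, with $q$ equal to $b$ times the product of the fixed primes not dividing $b$. In particular $\Sigma\ll a^{-1/3}+K^{-\delta_1}$.

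We now sum over the other blocks. A block whose prime does not divide $b$ has total absolute weight $O(1)$ in degree $2$, and $O(1/R)$ in all degrees $\ge3$ together.

For the blocks whose primes divide $b$, (7) gives $a\ge b\prod p^{-\nu}$. Each of them has weight
$$\ll\frac1R\sum_{p\mid b}\log p\sum_{\nu\ge1}\nu^{n+1}p^{-\nu/2+\nu/3}\ll\frac{\log2b}R,$$
where the factor $p^{\nu/3}$ accounts for replacing $a^{-1/3}$ by $b^{-1/3}$.

Hence, within the error term of Theorem 3, we may retain only the main term of Proposition 3, with $b=a=1$ and all non-simple blocks of degree $2$. At the same cost we may drop the condition that the primes of these blocks be distinct.

By the values of $\beta_0$ given after (7), a block $\{i\}$ of degree $2$ contributes
$$-(-1)^d\frac2R\sum_p\frac{\log p}p\hat\phi_i\Big(\frac{2\log p}R\Big)=\Big(\kappa+\frac\eta2\Big)\phi_i(0)+O\Big(\frac1R\Big).$$
A block $\{i,j\}$ contributes $C_{ij}+O(1/R)$, where
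$$C_{ij}=4\int_0^\infty u\,\hat\phi_i(u)\hat\phi_j(u)\,du.$$

Finally we expand $\prod_i(g_i+Y_i)$ and absorb $\prod_{i\notin J}g_i$ into $h$. With
$$B_i=\hat\phi_i(0)+(\kappa+\eta/2)\phi_i(0),$$
the main term becomes $\hat h(0)\delta(b,1)$ times
$$\sum_{S,\Pi,I}\ \prod_{i\in S}B_i\prod_{\{i,j\}\in\Pi}C_{ij}\ \cdot\ \Omega(I).\tag{14}$$
The sum is over the decompositions of $\{1,\dots,n\}$ into a set $S$, a collection $\Pi$ of disjoint pairs, and a set $I$. We show in the Appendix that (14) equals $M_G(\phi_1,\dots,\phi_n)$. This proves Theorem 3.

## 3 Uniform weights

### 3.1 Preliminaries

We remove the harmonic weights by the method of Kowalski and Michel [KM]. Write $L_f=L(1,\mathrm{sym}^2f)$. Put $U=K^{\delta_0/3}$ and
$$L_f^*=\sum_{b,l\ge1}\frac{\lambda_f(b^2)}{bl^2}e^{-bl^2/U}=\frac1{2\pi i}\int_{(1)}L(1+s,\mathrm{sym}^2f)\Gamma(s)U^s\,ds .$$
For $k\asymp K$ we have $L_f^*\ll K^\epsilon$ by Deligne's bound, and $L_f^{-1}\ll K^\epsilon$ by [HL].

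**Proposition 4**. *For each $\epsilon>0$ there is $\delta_2>0$ such that $L_f=L_f^*+O(K^{-\delta_2})$ for all but $O(K^\epsilon)$ of the forms of weight $k\asymp K$.*

**Proof.** The representations $\mathrm{sym}^2f$ are cuspidal [GJ], pairwise distinct [Ra], and of analytic conductor $O(K^2)$.

We use the density theorem of [HT]. Together, the cuspidal L-functions on $GL_3/\mathbf Q$ with trivial central character and analytic conductor at most $Q$ have $O((QT)^{c\alpha+\epsilon})$ zeros in $\Re s\ge1-\alpha$, $|\Im s|\le T$. Here $c$ is an absolute constant.

Take $T=R^3$ and $\alpha$ small. Then all but $O(K^\epsilon)$ of our L-functions have no zero in this region. For these, the Borel–Carathéodory and three circles theorems give
$$L(s,\mathrm{sym}^2f)\ll K^{o(1)}\qquad(\Re s\ge1-\alpha/2,\ |\Im s|\le R^2).$$
Now move the part $|\Im s|\le R^2$ of the contour to $\Re s=-\alpha/2$. □

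### 3.2 Proof of Theorem 1

Let $h\ge0$ and $X=\prod_iD_K(F,\phi_i)$. We first show that
$$|X|\le X_1+X_2,\tag{15}$$
where $X_1,X_2$ are nonnegative products of the same kind, with admissible test functions.

In case (b), take the squares of the products over the two sets of indices. These are nonnegative because $D_K$ is real.

In case (a), choose a nonnegative test function $\psi$ with $\psi\ge1$ on $[-1,1]$ and $\hat\psi$ supported in $[-1/n,1/n]$. Let $\phi^*$ be its convolution with
$$x\mapsto\max_i\ \sup_{|y-x|\le1}|\phi_i(y)| .$$
Then $\phi^*$ is a test function and $\phi^*\ge|\phi_i|$ on $\mathbf R$. As the $\gamma_F$ are real, we may take $X_1=X_2=D_K(F,\phi^*)^n$.

By (15) and Theorem 3 we have $A[|X|]\ll1$. Proposition 4 and (6) now give
$$A[(L_f-L_f^*)X]\ll K^{-\delta_2}+K^{\sigma-2+O(\epsilon)}=o(1).$$
The terms of $L_f^*$ with $b>K^{\delta_0/2}$ are negligible. To the others we apply Theorem 3, noting that $\lambda_f(b^2)=\lambda(b^{2/d})$. This yields
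$$A[L_fX]=\zeta(2)\hat h(0)M_G(\phi_1,\dots,\phi_n)+o(1).\tag{16}$$
The same argument applies to the nonnegative products $X_1$ and $X_2$. Thus
$$A[L_f|X|]\le C\hat h(0)+o(1),\tag{17}$$
with $C$ independent of $h$. This is uniform for test functions in bounded sets.

Next we replace $X$ by $X^*=\prod_iD(F,\phi_i)$. Let $X(t)$ be $X$ with each $\phi_i(x)$ replaced by $\phi_i(tx)$. Then $X^*=X(\log k/\log K)$, so on the support of $h$
$$|X^*-X|\le\int_{|t-1|\ll1/R}|X'(t)|\,dt .$$
The derivative $X'(t)$ is a sum of $n$ products, in each of which one function $\phi_i(tx)$ is replaced by $x\phi_i'(tx)$. For large $K$ these systems are admissible, and in case (b) they are balanced. By (17) we get $A[L_f|X^*-X|]\ll1/R$. So (16) and (17) hold for $X^*$ as well.

In particular, summing dyadically,
$$\sum_{F\in\mathcal F(K)}|X^*|\ll K^2.\tag{18}$$

Finally take $h(y)=y\psi_0(y)$, where $\psi_0\in C_0^\infty(0,1)$, $0\le\psi_0\le1$, and $\psi_0=1$ on $[\epsilon,1-\epsilon]$. Then $A[L_fX^*]$ is a fixed multiple of
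$$K^{-2}\sum_F\psi_0\Big(\frac{k-1}K\Big)X^*.$$
By (17) and (18), replacing $\psi_0$ by the condition $k\le K$ changes this by $O(\epsilon)+o(1)$. Divide by the same formula with $n=0$. Letting $K\to\infty$ and then $\epsilon\to0$ proves Theorem 1.

## 4 Application to the $n$-level densities

We deduce Corollary 2. For $B\subset\{1,\dots,n\}$ put $\phi_B=\prod_{i\in B}\phi_i$. Möbius inversion on set partitions gives
$$\sum_{\substack{j_1,\dots,j_n\\ \text{distinct}}}\prod_i\phi_i(x_{j_i}(F))=\sum_{\mathcal P}\prod_{B\in\mathcal P}(-1)^{|B|-1}(|B|-1)!\ \frac{D(F,\phi_B)-\kappa\phi_B(0)}2,$$
where $\mathcal P$ runs over the partitions of $\{1,\dots,n\}$.

The function $\hat\phi_B$ is supported in $|u|\le\sum_{i\in B}\sigma_i$, so Theorem 1(a) applies to every product on the right. The same identity holds for the determinantal process. The limit is therefore the expectation of the left side for that process, which is the integral in Corollary 2.

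## 5 Appendix. A related determinant

**Proposition 5**. *If $\sigma_1+\dots+\sigma_n<2$, then $M_G(\phi_1,\dots,\phi_n)$ equals (14).*

**Proof.** The constants $\kappa\phi_i(0)$ enter both sides in the same way, so we may suppose that $\kappa=0$.

Let $\vartheta_1,\dots,\vartheta_N\in(0,\pi)$ be the determinantal process whose kernel is the projection onto the functions $\cos((j+\frac12)\vartheta)$, $0\le j<N$, if $\eta=1$. If $\eta=-1$, use the corresponding sines. In the variable $x=N\vartheta/\pi$ this kernel is
$$\frac{\sin\pi(x-y)}{2N\sin(\pi(x-y)/2N)}+\eta\,\frac{\sin\pi(x+y)}{2N\sin(\pi(x+y)/2N)}.$$
It is bounded by $2$ and tends to $\mathsf K_\eta$.

For parameters $t_1,\dots,t_n$ put
$$b(\vartheta)=2\sum_it_i\sum_{l\in\mathbf Z}\phi_i\Big(\frac{N\vartheta}\pi+2Nl\Big)=\sum_mb_me^{im\vartheta},\qquad b_m=\frac1N\sum_it_i\hat\phi_i\Big(\frac m{2N}\Big).$$
By dominated convergence, $M_G$ is the limit of the coefficient of $t_1\cdots t_n$ in
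$$\mathbf E\prod_{j}e^{b(\vartheta_j)}=\det\big(a_{j-l}+\eta\,a_{j+l+1}\big)_{0\le j,l<N}.$$
Here the $a_m$ are the Fourier coefficients of $e^b$, and the equality is Andréief's identity.

For an even trigonometric polynomial $b$, the identity of Basor and Ehrhardt [BE] evaluates this determinant as
$$\exp\Big(Nb_0+\eta\sum_{\substack{m>0\\ m\text{ odd}}}b_m+\frac12\sum_{m>0}mb_m^2\Big)\cdot\det\Big(1+\eta\,(c_{j+l+1})_{j,l\ge N}\Big),\tag{19}$$
where
$$\sum_mc_me^{im\vartheta}=\exp\Big(-\sum_m\mathrm{sgn}(m)\,b_me^{im\vartheta}\Big).$$

The sums in the first factor of (19) are Riemann sums, and that factor tends to
$$\exp\Big(\sum_iB_it_i+\frac12\sum_{i,j}C_{ij}t_it_j\Big).$$

In the second factor we need only the coefficients of the monomials $t_I=\prod_{i\in I}t_i$. The coefficient of $t_I$ in $c_m$ is
$$\Big(-\frac1N\Big)^{|I|}\sum_{\sum_{i\in I}m_i=m}\ \prod_{i\in I}\mathrm{sgn}(m_i)\,\hat\phi_i\Big(\frac{m_i}{2N}\Big).\tag{20}$$
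It vanishes unless $|m|\le2N\sum_{i\in I}\sigma_i$.

Every entry $c_m$ of the matrix in (19) has $m>2N$. Since $\sum\sigma_i<2$, a product of two or more entries contains no monomial $t_I$. We may therefore replace the Fredholm determinant by
$$1+\eta\sum_{m>2N,\ m\text{ odd}}c_m.$$
By (20), for $I\ne\emptyset$ the coefficient of $t_I$ here is a Riemann sum which tends to $\Omega(I)$. The factor $\frac12$ in (11) comes from the parity of $m$. Multiplying the two factors of (19) gives (14). □
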